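\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The chromatic index of the hypergraph of all sets\\ of size at most $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranyai's Theorem gives the chromatic index of the complete $k$-uniform hypergraph. For the hypergraph $K_n^{\le k}$ of all non-empty subsets of $[n]$ of size at most $k$, Brouwer and Tijdeman, and later He, Huang and Ma, decided when the chromatic index equals the degree. In this paper we determine the chromatic index of $K_n^{\le k}$ for all $n$ and $k$. For $k<n/2$ it is given by closed formulas, apart from seven sporadic pairs $(n,k)$ whose values we also find. In particular, it always equals the fractional chromatic index rounded up.
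\end{abstract}

\section{Introduction}\label{sec_intro}

A \emph{matching} in a hypergraph $H$ is a family of pairwise disjoint edges. The \emph{chromatic index} $\chi'(H)$ is the least number of matchings into which the edges of $H$ can be partitioned. The \emph{fractional chromatic index} is $\chi'_f(H)=\inf_t\chi'(tH)/t$, where $tH$ has $t$ copies of each edge of $H$. We call $H$ \emph{$\ell$-factorable} if its edges can be partitioned into \emph{$\ell$-factors}, that is, families covering each vertex exactly $\ell$ times. Thus a regular hypergraph is $1$-factorable precisely when its chromatic index equals its degree.

In 1975 Baranyai \cite{Ba} proved that the complete $k$-uniform hypergraph $K_n^k$ is $1$-factorable whenever $k\mid n$. More generally, he showed that $\chi'(K_n^k)=\big\lceil\binom nk/\lfloor n/k\rfloor\big\rceil$ for all $n\ge k$. We study the hypergraph $K_n^{\le k}$, whose edges are the non-empty subsets of $[n]$ with at most $k$ elements. It is regular of degree
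$$\Delta=\sum_{i=1}^k\binom{n-1}{i-1}.$$
Berge and Johnson \cite{BJ} found its chromatic index for $k\le4$ by linear programming (see also \cite{Jo}). For general $k$, the first of Baranyai's two statements has the following analogue.

\begin{theorem}[Brouwer and Tijdeman \cite{BT}; He, Huang and Ma \cite{HHM}]\label{thm_old}
Let $k<n/2$. Then $\chi'(K_n^{\le k})=\Delta$ if and only if either $k\mid n$ and $n\ge k(k-2)$, or $k\mid n+1$ and $n\ge k(\lceil k/2\rceil-1)-1$.
\end{theorem}

More recent work has concentrated on the $1$-factorability of other unions of levels. In particular, Gao and Li \cite{GL} settled this question for any fixed set of levels and large $n$, confirming a conjecture from \cite{HHM}. To our knowledge, the value of $\chi'(K_n^{\le k})$ for general $k$ has been known only in the $1$-factorable cases.

We determine it in all cases. For a positive integer $q$, put
\begin{equation}\label{eq_F}
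s=\left\lceil\frac{n+2}{q+1}\right\rceil,\qquad r=n-qs,\qquad
F_q(n,k)=\frac1q\sum_{i=r+1}^{k}\min\left\{1,\frac{i-r}{s-r}\right\}\binom ni .
\end{equation}

\begin{theorem}\label{thm_main}
For positive integers $n,k$ with $k<n/2$, we have
$$\chi'(K_n^{\le k})=\lceil F_q(n,k)\rceil,\qquad\text{where } q=\left\lfloor\frac{n+1}{k}\right\rfloor,$$
except in the following three cases.\\
(i) If $k\mid n+1$ and $n\ge k(\lceil k/2\rceil-1)-1$, then $\chi'(K_n^{\le k})=\Delta$.\\
(ii) If $n=3k-2$ and $k\ge18$, then $\chi'(K_n^{\le k})=\lceil F_3(n,k)\rceil$.\\
(iii) If $n=3k-2$ and $11\le k\le17$, then $\chi'(K_n^{\le k})$ is the number $M_k$ below.
\begin{center}\upshape
\begin{tabular}{c|r||c|r}
$k$ & $M_k$ & $k$ & $M_k$\\ \hline
11 & 53484567 & 15 & 96343167312\\
12 & 346890794 & 16 & 631304945753\\
13 & 2256867813 & 17 & 4144653575842\\
14 & 14728315241 & &
\end{tabular}
\end{center}
\end{theorem}

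For example, if $k\mid n$ and $n\ge k(k-2)$, then $s=k$ and $r=0$, so the formula returns $\Delta$. The hypergraph $K_{18}^{\le6}$ has degree $9402$ and chromatic index $9554$. If $k$ is fixed and $n\equiv r\pmod k$ with $1\le r\le k-2$, then expanding \eqref{eq_F} as $n\to\infty$ gives
$$\chi'(K_n^{\le k})-\Delta=\left(\frac{r(k-r-1)}{k-r}+o(1)\right)\frac{n^{k-2}}{(k-1)!}.$$

The remaining values of $k$ are covered by the next identity, in which $\chi'(K_n^{\le0})=0$.

\begin{theorem}\label{thm_large}
If $n/2\le k\le n-1$, then $\chi'(K_n^{\le k})=\frac12\sum_{i=n-k}^k\binom ni+\chi'(K_n^{\le n-k-1})$. Also $\chi'(K_n^{\le n})=2^{n-1}$.
\end{theorem}

\begin{corollary}\label{cor_round}
For all $1\le k\le n$, we have $\chi'(K_n^{\le k})=\lceil\chi'_f(K_n^{\le k})\rceil$.
\end{corollary}

Two earlier ideas are important here. The approach through bin packing and its linear programming dual is that of \cite{BJ}. In their work on locating arrays, Colbourn, Fan and Horsley \cite{CFH} found the largest number of partitions of $[n]$ into $v$ parts with no part repeated. With $v=q+1$, this is essentially the number $\lfloor N\rfloor$ of Section \ref{sec_solve}. Our Lemma \ref{lem_bins} is a version of their construction with all part sizes confined to $[1,k]$. This restriction causes the exceptional behavior at $n=3k-2$. Theorem \ref{thm_old} enters the proof of Theorem \ref{thm_main} only in case (i).

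Section \ref{sec_reduction} recalls the reduction to bin packing, and Section \ref{sec_solve} solves the packing problem and proves the results above. In Section \ref{sec_factor} we decide, for every $\ell$ and all $n\ge2k^2$, whether $K_n^{\le k}$ is $\ell$-factorable. Section \ref{sec_concluding} lists some open questions. The certificates for the seven sporadic pairs are in the appendix.

\section{A reduction to bin packing}\label{sec_reduction}

Throughout the paper we write
$$b_i=\binom ni,\qquad P_t=b_1+\dots+b_t,\qquad T=P_k.$$
We use Baranyai's Theorem in the following general form (see also \cite{BS}).

\begin{theorem}[Baranyai \cite{Ba}]\label{thm_Ba}
Let $a_{ui}$, for $u\in[M]$ and $i\in[k]$, be non-negative integers with $\sum_u a_{ui}=b_i$ for every $i$. Then the edges of $K_n^{\le k}$ can be partitioned into families $H_1,\dots,H_M$ such that $H_u$ has $a_{ui}$ edges of size $i$, and any two vertex degrees in $H_u$ differ by at most one.
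\end{theorem}

Take $b_i$ \emph{items} of size $i$ for each $i\in[k]$. A \emph{bin} is a collection of items of total size at most $n$, and we describe it by listing the sizes. The edge sizes in a matching form a bin. Conversely, if $\sum_i ia_{ui}\le n$, then the family $H_u$ in Theorem \ref{thm_Ba} is a matching. Hence \emph{$\chi'(K_n^{\le k})$ is the least number of bins into which all $T$ items can be packed}.

All our lower bounds arise as follows. Give each item of size $i$ a weight $w_i\ge0$, and suppose that every list of sizes from $[k]$ with sum at most $n$ has weight at most $W$. Comparing total weights gives
\begin{equation}\label{eq_dual}
\chi'(K_n^{\le k})\ge\chi'_f(K_n^{\le k})\ge\frac1W\sum_{i=1}^kw_ib_i.
\end{equation}

\section{Finding optimal packings}\label{sec_solve}

Let $k<n/2$. Given $q\ge2$, define $s$ and $r$ by \eqref{eq_F} and let $d=s-r$. Then
$$n=(q+1)s-d\qquad\text{and}\qquad 2\le d\le q+2.$$
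We call $q$ \emph{admissible} if $s\le k$ and $r\ge0$. In that case $d\le s$.

\subsection{Lower bound}

\begin{lemma}\label{lem_lower}
If $q$ is admissible, then $\chi'_f(K_n^{\le k})\ge F_q(n,k)$.
\end{lemma}

\begin{proof}
Let $w_i=0$ for $i\le r$ and $w_i=\min\{1,(i-r)/d\}$ for $i>r$. Consider a bin with $t$ items of positive weight. If $t\le q$, its weight is at most $q$. If $t\ge q+1$, then since $r\ge0$ its weight is at most
$$\frac{n-tr}{d}\le\frac{n-(q+1)r}{d}=\frac{qs-qr}{d}=q.$$
Now apply \eqref{eq_dual} with $W=q$.
\end{proof}

\subsection{Upper bound}

Let $q$ be admissible. We say that an item of size $s-j$, where $j\ge0$, has \emph{defect} $j$. Let $c_j$ be the number of such items, so that $c_j=b_{s-j}$ for $j<s$ and $c_j=0$ for $j\ge s$. For $1\le j<s$ we have $c_j/c_{j-1}=(s-j+1)/(qs-d+j)$. As $d\le q+2$ and $d\le s$, this gives
\begin{equation}\label{eq_ratio}
c_0=\Big(q-\frac{d-1}{s}\Big)c_1>(q-1)c_1\qquad\text{and}\qquad c_{j+1}\le \frac{c_j}{q}\quad\text{for } j\ge1.
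\end{equation}
Put
$$N=\sum_{j\ge1}\min\{1,j/d\}\,c_j.$$
Then $qF_q(n,k)=T-N$, and so
\begin{equation}\label{eq_count}
\lceil F_q(n,k)\rceil=\left\lceil\frac{T-\lfloor N\rfloor}{q}\right\rceil=\lfloor N\rfloor+\left\lceil\frac{T-(q+1)\lfloor N\rfloor}{q}\right\rceil .
\end{equation}
To attain this bound it is therefore enough to form $\lfloor N\rfloor$ bins of $q+1$ items and to pack the other items $q$ at a time.

\begin{lemma}\label{lem_bins}
Let $q$ be admissible, and suppose that $q\ge3$ or $n\ne3k-2$. Then there are $\lfloor N\rfloor$ disjoint bins with $q+1$ items each. If $q\ge3$, they can be formed from items of size at most $s$.
\end{lemma}

\begin{proof}
First suppose that $q=d=2$. Then $n=3s-2$, so the hypothesis gives $s<k$. Hence $n>2s+2$ and $s\ge5$. Take $\lfloor c_1/2\rfloor$ bins $(s,s-1,s-1)$, $c_2$ bins $(s,s,s-2)$, $c_3$ bins $(s+1,s,s-3)$, and $c_j$ bins $(s+1,s+1,s-j)$ for each $j\ge4$. These are $\lfloor N\rfloor$ bins. There are enough items of sizes $s$ and $s+1$, because \eqref{eq_ratio} gives
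$$\tfrac12c_1+2c_2+c_3\le\tfrac74c_1\le c_0\qquad\text{and}\qquad c_3+2\sum_{j\ge4}c_j\le\tfrac34c_1\le c_0\le b_{s+1}.$$

From now on $(q,d)\ne(2,2)$, and we use only items of size at most $s$. A \emph{core} is a collection of at most $q+1$ such items with total defect at least $d$. Extending a core to $q+1$ items in any way produces a bin. It thus suffices to find $\lfloor N\rfloor$ disjoint cores and to show that $(q+1)N\le P_s$.

\medskip\noindent\emph{Step 1: finding the cores.} Each item of defect at least $d$ is a core by itself. From the items of defects $1,\dots,d-1$ we must form $\big\lfloor\frac1d\sum_{j<d}jc_j\big\rfloor$ further cores.
\begin{enumerate}
\item Suppose $d\le q+1$. Join each item of defect $j\in[2,d-1]$ to $d-j$ items of defect $1$. This is possible since
$$\sum_{j=2}^{d-1}(d-j)c_j\le(q-1)c_1\sum_{u\ge1}q^{-u}=c_1.$$
Then group the remaining items of defect $1$ into $d$-tuples, leaving fewer than $d$ of them.

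\item Suppose $d=q+2$. Then $s\ge d\ge4$ and $c_1=qc_2$. Join each item of defect $j\in[3,d-1]$ to $d-j$ items of defect $1$. By the same estimate, this uses at most $c_2$ items of defect $1$. So the number $x$ of those left satisfies $(q-1)c_2\le x\le qc_2$. Let $m=\lfloor(x+2c_2)/d\rfloor$. Since $c_2\ge2$, we have
$$c_2/2\le\lfloor3c_2/4\rfloor\le m\le c_2.$$
Divide the items of defect $2$ into $m$ groups of one or two items. Bring each group to total defect $d$ with items of defect $1$. This takes $dm-2c_2\le x$ such items, and each group ends with at most $d-1=q+1$ items.
\end{enumerate}
In both cases each of these cores has defect exactly $d$, and the unused items have total defect less than $d$. So we have the required number of cores.

\medskip\noindent\emph{Step 2: counting the items.} The inequality $(q+1)N\le P_s$ is equivalent to $R\le c_0$, where
$$R=\sum_{j\ge1}\Big((q+1)\min\{1,j/d\}-1\Big)c_j.$$
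We verify this using \eqref{eq_ratio}.
\begin{enumerate}
\item If $q\ge3$ and $d=2$, then $R\le\big(\frac{q-1}2+\frac q{q-1}\big)c_1\le\frac{q+2}2c_1\le(q-\frac12)c_1\le c_0$.
\item If $q\ge3$ and $d\ge3$, then $\sum_j jc_j\le\frac94c_1$. Hence $R\le\big(\frac{q+1}3\cdot\frac94-1\big)c_1\le(q-1)c_1<c_0$.
\item If $q=2$ and $d=3$, then $3s-3=n>2s$, so $s\ge4$. Hence $R=c_2+2\sum_{j\ge3}c_j\le\frac32c_1\le c_0$.
\item If $q=2$ and $d=4$, then $R\le\big(-\frac14+\frac14+\frac5{16}+\frac12\big)c_1<c_0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The case $n=3k-2$}\label{sec_special}

In this subsection $n=3k-2$ and $k\ge3$. Define the \emph{cost} of an item to be $2$ if its size is $k$, $1$ if its size is $k-1$, and $0$ otherwise. The total cost of all items is $U=2b_k+b_{k-1}$.

\begin{lemma}\label{lem_triples}
Suppose there are $E$ disjoint bins with four items each, whose total cost is $4E-G$. If an integer $M$ satisfies $3M\ge T-E$ and $4M\ge U+G$, then $\chi'(K_n^{\le k})\le M$.
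\end{lemma}

\begin{proof}
At most $3(M-E)$ items lie outside the given bins, and their total cost is at most $4(M-E)$. Add dummy items of cost $0$ until there are exactly $3(M-E)$. Split these items into triples so as to minimize the sum of the squared costs of the triples.

Suppose some triple has cost at least $5$. Then it contains an item $a$ of cost $2$, and another triple has cost at most $3$. If the latter contains an item of cost $1$, exchange that item with $a$. Otherwise the latter has cost at most $2$, and we exchange one of its items of cost $0$ with $a$. Either exchange lowers the sum of squares, a contradiction. So every triple has cost at most $4$, and hence total size at most $3(k-2)+4=n$.
\end{proof}

\begin{lemma}\label{lem_special}
If $k\le10$, then $\chi'(K_n^{\le k})=\lceil F_2(n,k)\rceil$. If $k\ge18$, then $\chi'(K_n^{\le k})=\lceil F_3(n,k)\rceil$.
\end{lemma}

\begin{proof}
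Let $\sigma=T-\frac34U$. From $b_k=\frac{2k-1}kb_{k-1}$ and $b_{k-1}=\frac{2k}{k-1}b_{k-2}$ we obtain
\begin{equation}\label{eq_sigma}
\sigma=P_{k-3}-\frac{k}{2k-2}\,b_{k-2}.
\end{equation}

Suppose $k\le10$. The value $q=2$ is admissible, with $s=k$ and $r=k-2$, and $F_2(n,k)=U/4$. The ratio
$$\frac{P_{k-3}}{b_{k-2}}=\sum_{j=1}^{k-3}\prod_{u=1}^j\frac{k-1-u}{2k+u}$$
increases with $k$, while $k/(2k-2)$ decreases. For $k=10$, \eqref{eq_sigma} gives $\sigma=1683217-1726725<0$. Hence $\sigma<0$ for all $k\le10$. So Lemma \ref{lem_triples} applies with $E=G=0$ and $M=\lceil U/4\rceil$, and Lemma \ref{lem_lower} gives the matching lower bound.

Suppose $k\ge18$ and take $q=3$. Then $s=k-\lfloor k/4\rfloor\le k-4$, so $q$ is admissible. Lemma \ref{lem_bins} provides $E=\lfloor N\rfloor$ bins of four items of size at most $s$. They have cost $0$, so $G=4E$. We claim that
$$4E\le P_{k-5}+\tfrac38b_{k-4}.$$
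For $k\ge20$ this is clear, as $s\le k-5$. For $k\in\{18,19\}$ we have $s=k-4$ and $d\ge4$, and \eqref{eq_ratio} gives
$$4E\le\sum_{j\ge1}jc_j=P_{k-5}+\sum_{j\ge2}(j-1)c_j\le P_{k-5}+\tfrac34c_1\le P_{k-5}+\tfrac38c_0.$$
This proves the claim. Together with \eqref{eq_sigma}, it yields
$$\frac{\sigma-4E}{b_{k-2}}\ge\frac{k-2}{2k+1}\left(1+\frac58\cdot\frac{k-3}{2k+2}\right)-\frac k{2k-2}.$$
The right side increases with $k$, and equals $\frac{379}{703}-\frac9{17}>0$ at $k=18$. Thus $\sigma\ge4E$, which rearranges to $\frac43(T-E)\ge U+4E$. So Lemma \ref{lem_triples} applies with $M=\lceil(T-E)/3\rceil$. By \eqref{eq_count} this is $\lceil F_3(n,k)\rceil$, and Lemma \ref{lem_lower} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_main} and \ref{thm_large}}

\noindent{\bf Proof of Theorem \ref{thm_main}:}
Case (i) is contained in Theorem \ref{thm_old}. For $n=3k-2$ we have $\lfloor(n+1)/k\rfloor=2$, and the result follows from Lemma \ref{lem_special} and Appendix \ref{App}. In the remaining cases let $q=\lfloor(n+1)/k\rfloor\ge2$. We show that $q$ is admissible and construct a packing of the kind described after \eqref{eq_count}. The theorem then follows from Lemma \ref{lem_lower}.

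Suppose $k\nmid n+1$. Then $qk\le n\le(q+1)k-2$. Hence $s\le k$ and $qs\le n$, so $q$ is admissible. Take the $\lfloor N\rfloor$ bins from Lemma \ref{lem_bins}. Any $q$ items form a bin, so the other items can be packed $q$ at a time.

Now suppose $n=qk-1$ and (i) does not apply. Then $q\ge3$ and $2q\le k-3$. Therefore
$$(q+1)(k-2)=n+2+(k-3-2q)\ge n+2.$$
So $s\le k-2$, and $q$ is admissible. The $\lfloor N\rfloor$ bins from Lemma \ref{lem_bins} contain no item of size $k$ or $k-1$. Since $b_k=(q-1)b_{k-1}$, the items of these two sizes fill exactly $b_{k-1}$ bins of the form $(k,\dots,k,k-1)$, with $q$ items each. All other items have size at most $k-2$ and can be packed $q$ at a time. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm_large}:}
We use the exchange argument of \cite[Theorem 1.3]{HHM}. The sets $S$ with $n-k\le|S|\le k$ form $\frac12\sum_{i=n-k}^kb_i$ complementary pairs. Each pair is a matching, which gives the upper bound.

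For the lower bound, take an optimal partition into matchings. Suppose the members of a pair $\{S,\overline S\}$ lie in different matchings $A$ and $B$. The other edges of $A$ lie inside $\overline S$, and those of $B$ lie inside $S$. We may thus replace $A$ and $B$ by $\{S,\overline S\}$ and $(A\cup B)\setminus\{S,\overline S\}$. This does not disturb any pair that is already together. Eventually every pair is a matching of the partition, and the other matchings partition $K_n^{\le n-k-1}$.

Finally, the edge $[n]$ is always alone in its matching, so $\chi'(K_n^{\le n})=1+(2^{n-1}-1)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor_round}:}
For $k<n/2$, each lower bound in Theorem \ref{thm_main} is obtained by rounding up $\Delta$ or an instance of \eqref{eq_dual}, and these are lower bounds for $\chi'_f$. The proof of Theorem \ref{thm_large} works equally well with $t$ copies of each edge. Hence its identities also hold for $\chi'_f$, which settles the case $k\ge n/2$. \qed

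\section{An extension to $\ell$-factors}\label{sec_factor}

For large $n$, Theorem \ref{thm_old} says that $K_n^{\le k}$ is $1$-factorable exactly when $n\equiv0,-1\pmod k$. Counting defects extends this to all degrees, with a threshold that does not depend on $\ell$.

\begin{theorem}\label{thm_factor}
Let $k\ge2$, $n\ge2k^2$ and $\ell\ge1$. Then $K_n^{\le k}$ is $\ell$-factorable if and only if $\ell\mid\Delta$ and $\ell n$ is congruent to one of $0,-1,\dots,-\ell$ modulo $k$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_old} we may assume $\ell\ge2$. The condition $\ell\mid\Delta$ is clearly necessary, so assume it and put $M=\Delta/\ell$. Write $\ell n=pk-d$ with $0\le d<k$. We must show that an $\ell$-factorization exists if and only if $d\le\ell$.

In this proof an item of size $k-j$ has defect $j$, and $c_j$ is the number of such items. The total defect is $J=\sum_jjc_j=kT-n\Delta$. Pascal's identity gives $\Delta=\binom n{k-1}+\binom n{k-3}+\cdots$, whence $\Delta\ge c_1$ and $J-\Delta\ge c_2$. Since $n\ge2k^2$, we have $c_{j+1}\le c_j/(2k+1)$ for $j\ge1$. Consequently
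\begin{equation}\label{eq_J}
J\le\Big(1+\frac1{2k}\Big)^2c_1<\frac k{k-1}c_1\qquad\text{and}\qquad\sum_{j\ge3}jc_j\le\frac{3(2k+1)}{4k^2}c_2\le\frac2kc_2.
\end{equation}

The total defect of an $\ell$-factor is non-negative and congruent to $d$ modulo $k$. So an $\ell$-factorization forces $J\ge dM$. If $d>\ell$, then $dM\ge\frac d{d-1}\Delta>\frac k{k-1}c_1>J$, and no factorization exists.

Now let $d\le\ell$ and put $Y=T-pM$. Then $kY=J-dM\ge J-\Delta\ge c_2\ge0$. Write $Y=y_1+\dots+y_M$ with non-negative integers differing by at most one, and set $D_u=d+ky_u$. Then $\sum_uD_u=J$ and
$$D_u<J/M+k<2\ell+k\le2k\ell\le p.$$
We distribute the items of positive defect greedily among $M$ groups, never letting the total defect of group $u$ exceed $D_u$.

Start with the items of defect at least $3$. If one of them could not be placed, each group with $y_u\ge1$ would already have defect at least $ky_u-(k-2)\ge2y_u$. The defect already placed would be at least $2Y\ge2c_2/k$, contradicting \eqref{eq_J}. Next place the items of defect $2$. At this stage the total unused room exceeds $c_1>J/2\ge M$, so some group has room at least $2$. The items of defect $1$ then bring every group to defect exactly $D_u$.

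Group $u$ now has at most $D_u\le p$ items. Add items of size $k$ until it has $p+y_u$. This uses all $T$ items, and every group has total size $k(p+y_u)-D_u=\ell n$. Theorem \ref{thm_Ba} turns the groups into $\ell$-factors.
\end{proof}

\section{Concluding Remarks}\label{sec_concluding}

Theorems \ref{thm_main} and \ref{thm_large} give $\chi'(K_n^{\le k})$ for every pair $(n,k)$. We have not settled the following two related questions.

\begin{itemize}
\item For which $\ell\ge2$ and $n<2k^2$ is $K_n^{\le k}$ $\ell$-factorable? The case $n=3k-2$ above suggests that a full answer may involve further sporadic cases.
\item For $\mathcal L\subseteq[n]$, let $\binom{[n]}{\mathcal L}$ consist of the subsets of $[n]$ with size in $\mathcal L$. For which $\mathcal L$ does $\chi'=\lceil\chi'_f\rceil$ hold for this hypergraph? Baranyai's Theorem shows that it does for a single level, and Corollary \ref{cor_round} shows it for every initial segment.
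\end{itemize}

\appendix
\section{The seven sporadic pairs}\label{App}

Here $n=3k-2$ and $11\le k\le17$. We prove that $\chi'(K_n^{\le k})=M_k$.

\medskip\noindent{\bf Lower bounds.} We apply \eqref{eq_dual} with the following weights. In each row, the last entry divided by $W$ rounds up to $M_k$.
\begin{center}\small
\begin{tabular}{c|c|l|r}
$k$ & $W$ & $w_1,\dots,w_k$ & $\sum_i w_ib_i$\\ \hline
11 & 20 & $0,0,0,1,3,4,4,4,4,6,8$ & 1069691332\\
12 & 10 & $0,0,0,0,1,2,2,2,2,2,3,4$ & 3468907936\\
13 & 48 & $0,0,2,4,6,6,8,10,12,12,12,15,18$ & 108329655018\\
14 & 48 & $0,0,1,4,5,6,7,8,11,12,12,12,15,18$ & 706959131536\\
15 & 16 & $0,0,0,1,2,2,2,2,3,4,4,4,4,5,6$ & 1541490676985\\
16 & 38 & $0,0,1,2,3,4,5,6,7,8,9,10,10,10,12,14$ & 23989587938604\\
17 & 66 & $0,0,2,4,6,6,8,10,12,12,14,16,18,18,18,21,24$ & 273547136005535
\end{tabular}
\end{center}
It remains to check that every bin has weight at most $W$. By padding with $1$'s, we may assume that the sizes sum to exactly $n$. Note that a bin contains at most two items of size $k$, and that its cost, in the sense of Section \ref{sec_special}, is at most $4$.

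\begin{description}
\item[$k=11$.] For $i\le10$ we have $2i-3w_i\ge0$, so a bin with no $11$ weighs at most $\lfloor62/3\rfloor=20$. With one $11$, the other items weigh at most $13$. Equality needs $\sum(2i-3w_i)=1$, which forces one $5$ and otherwise $6$'s, and these cannot sum to $20$. With two $11$'s, the other items have total size $9$ and weigh at most $4$.

\item[$k=12$.] Here $i-3w_i\ge0$ for all $i$, so the weight is at most $11$. Equality needs $\sum(i-3w_i)=1$. This allows only the sizes $1,6,7,12$, all of which have even weight.

\item[$k=13$.] For $i\le12$, the quantity $4i-3w_i$ is $0$ for $i=9$, is $2$ or $3$ for $i\in\{5,8,12\}$, and is at least $4$ otherwise. With no $13$, weight at least $49$ would force all sizes to be $9$, but $9\nmid37$. With one $13$, weight at least $31$ on the other items would force them to be $9$'s and at most one of $5,8,12$. These cannot sum to $24$. With two $13$'s, the other items have total size $11$, and by inspection they weigh at most $12$.

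\item[$k=14$.] We need $\sum(w_i-i)\le8$. The positive terms are $4$ for $i=14$, $2$ for $i\in\{9,10,13\}$, and $1$ for $i=11$. With no $14$ there are at most four positive terms, and with one $14$ there are at most two others. With two $14$'s there is at most one other. It comes from a size $9$, $10$ or $11$, and the remaining items then contribute at most $-2$, $-2$ or $-1$ respectively.

\item[$k=15$.] The quantity $2i-5w_i$ is $0$ if $5\mid i$ and at least $2$ otherwise. As $5\nmid43$, the weight is at most $\lfloor84/5\rfloor=16$.

\item[$k=16$.] Items of positive weight satisfy $w_i\le i-2$. So a bin with at least four of them weighs at most $46-8=38$. Each item weighs at most $10$ plus twice its cost. So a bin with at most three items of positive weight weighs at most $30+8=38$.

\item[$k=17$.] We have $w_i\le\frac32(i-1)$. So a bin with at least five items weighs at most $66$, and a bin with four items weighs at most $67.5$. Weight $67$ is odd and so requires an item of size $16$. But $w_{16}=\frac32\cdot15-\frac32$, which lowers the bound to $66$. Each item weighs at most $18$ plus three times its cost, so a bin with at most three items weighs at most $54+12=66$.
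\end{description}

\noindent{\bf Upper bounds.} We apply Lemma \ref{lem_triples}. Let $h=4$ for $k\in\{11,12,15\}$, and $h=5$ otherwise. For each $i\le h$ take $b_i$ bins $(k,k,k-2-i,i)$. Add the following bins, where $m\times(\cdots)$ denotes $m$ copies.
\begin{center}\small
\begin{tabular}{c|l}
$k$ & further bins\\ \hline
11 & $69223\times(11,10,5,5)$,\quad $86124\times(11,7,7,6)$\\ \hline
12 & $139128\times(12,12,5,5)$,\quad $2378666\times(12,8,7,7)$\\ \hline
13 & $1888887\times(13,9,9,6)$,\quad $10229427\times(13,9,8,7)$,\\
   & $9456941\times(13,8,8,8)$,\quad $1725786\times(9,9,9,9)$\\ \hline
14 & $b_6\times(14,10,10,6)$,\quad $17985552\times(14,10,9,7)$,\quad $76813295\times(14,9,9,8)$,\\
   & $33938952\times(13,9,9,9)$,\quad $41771771\times(10,10,10,10)$\\ \hline
15 & $b_i\times(15,10,10,i)$ for each $5\le i\le8$,\\
   & $281899292\times(15,10,9,9)$,\quad $749003387\times(11,11,11,10)$\\ \hline
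16 & $b_6\times(16,12,12,6)$,\quad $b_7\times(16,12,11,7)$,\quad $b_8\times(16,11,11,8)$,\\
   & $1100345576\times(16,11,10,9)$,\quad $758844530\times(16,10,10,10)$,\\
   & $699308070\times(12,12,12,10)$,\quad $5832516060\times(12,12,11,11)$\\ \hline
17 & $b_6\times(17,13,13,6)$,\quad $b_7\times(17,13,12,7)$,\quad $b_8\times(17,12,12,8)$,\\
   & $1602508998\times(17,13,10,9)$,\quad $451946636\times(13,13,13,9)$,\\
   & $6613406654\times(13,13,13,10)$,\quad $29135704388\times(13,13,12,11)$,\\
   & $20713385102\times(13,12,12,12)$
\end{tabular}
\end{center}
Each listed bin has total size at most $n$, and direct addition shows that no size $i$ is used more than $b_i$ times. The quantities in Lemma \ref{lem_triples} are as follows.
\begin{center}\small
\begin{tabular}{c|r|r|r|r}
$k$ & $T$ & $E$ & $U$ & $G$\\ \hline
11 & 160645503 & 191803 & 213696795 & 241471\\
12 & 1043243131 & 2570749 & 1382805840 & 4757332\\
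13 & 6794414895 & 23811456 & 8977417596 & 50053654\\
14 & 44360053771 & 175108048 & 58447082560 & 466178394\\
15 & 290244832991 & 1215331055 & 381444273752 & 3928395490\\
16 & 1902631226009 & 8716388750 & 2494726457652 & 30493325360\\
17 & 12493030680179 & 59069952653 & 16346649789309 & 231964514048
\end{tabular}
\end{center}
In every row $T-E\le3M_k$ and $U+G\le4M_k$. Hence $\chi'(K_n^{\le k})\le M_k$. \qed

\end{document}
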